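\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oE}{\overline{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Op}{\mathrm{Op}}
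\newcommand{\val}{\mathrm{val}}
\newcommand{\BB}{\blacktriangledown}
\newcommand{\cu}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\an}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\begin{document}

\title[Cyclic vectors and dormant opers of higher level]{Cyclic vectors and finiteness \\ of dormant opers of higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a differential module of level $m$ over a semilocal ring of characteristic $p$ to have an $m$-cyclic vector. Nothing is assumed about the rank, the residue fields, or the derivation, which may be logarithmic. We then turn to opers of level $N$. We remove the dormancy hypothesis from Wakabayashi's duality, and extend to all ranks his correspondence between dormant $\PGL_2$-opers and tamely ramified coverings. Finally, for every $p$ and $N$, we determine the integers $0<n<p^N$ for which the $3$-pointed projective line carries only finitely many dormant $\PGL_n$-opers of level $N$.
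\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection{}
Let $(E,\nabla)$ be a differential module, free of rank $n$, over a differential ring $(R,\partial)$. An element $v$ is a \emph{cyclic vector} if $v,\nabla v,\dots,\nabla^{n-1}v$ is a basis of $E$. Such an element exists when $R$ is a field of characteristic $0$ and $\partial\neq0$ (cf.~\cite[Chap.\,II, Lemme 1.3]{Del}). N.~Katz constructed one Zariski locally, assuming that $(n-1)!$ is invertible, that $\partial t=1$ for some $t$, and that the constants contain a field with more than $n(n-1)$ elements (cf.~\cite{Kat}; see also \cite{Pul}). R.~Churchill and J.~Kovacic gave sufficient conditions over fields of any characteristic (cf.~\cite{ChKo}).

Y.~Wakabayashi carried the problem over to P.~Berthelot's differential operators of level $m$ (cf.~\cite{Wak1}). There $R$ and $E$ have operators $\partial_j$ and $\nabla_j$ of every order $j\geq0$, which make them modules over a ring $\cD$, and $v$ is called \emph{$m$-cyclic} if $\nabla_0v,\dots,\nabla_{n-1}v$ is a basis. By \cite[Theorem A]{Wak1}, such a vector exists if $R$ is a field, the operators of order $<n$ act faithfully on $R$, and there are at least $n$ nonzero constants. For $R=k(t)$ this means $n\leq p^{m+1}$. The theorem leaves open what happens in larger rank, for a degenerate derivation, and over the local ring at a prescribed point.

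Our first result settles these questions. Let $\fm$ be a maximal ideal of $R$, and put $\kappa:=R/\fm$ and $\oE:=E/\fm E$. Let $w\leq\infty$ be the dimension of the $\kappa$-span of the maps $\partial_j \bmod\fm:R\to\kappa$. Let $s\leq m$ be maximal such that $\partial_j(R)\subseteq\fm$ for $0<j<p^s$. The operators of order $<p^s$ form a commutative $\kappa$-algebra $A$ of dimension $p^s$ acting on the fiber $\oE$. If $w<\infty$, there is one further linear operator $z$ on $\oE$, which generalizes both the $p^{m+1}$-curvature and the residue (cf.~\S\,\ref{SSfib}). Write $n=cp^s+b$ with $0\leq b<p^s$. We call $\oE$ \emph{balanced} if $\oE\cong A^{c}\oplus A/I$ for an ideal $I$ complementary to the operators of order $<b$. This is automatic if $m=0$ or $\partial_1(R)\not\subseteq\fm$, since then $A=\kappa$.

\begin{intthm}[cf.\ Theorem \ref{Tcyc}]\label{TA}
Let $R$ be a semilocal $m$-differential or $m$-log differential ring over $\Fp$, and let $E$ be a $\cD$-module that is free of finite positive rank over $R$. Then the following conditions are equivalent:
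\begin{itemize}
\item[(a)] $E$ has an $m$-cyclic vector;
\item[(b)] $E$ is generated over $\cD$ by one element, and its fiber at every maximal ideal is balanced;
\item[(c)] at every maximal ideal, the fiber is balanced and, if $w<\infty$, is generated by $w$ elements over $A[z]$.
\end{itemize}
\end{intthm}

For a field, $w$ is the degree over the constants. Over the function field of a smooth curve, or over its local ring at an unmarked point, the criterion reads as follows: \emph{a module of any rank has an $m$-cyclic vector if and only if every eigenspace of the $p^{m+1}$-curvature on the geometric fiber has dimension at most $p^{m+1}$}. At a marked point, it involves the $p$-adic equidistribution of the weights (cf.\ Corollaries \ref{Cfield} and \ref{Ccurve}). Neither semilocality nor the condition of being balanced can be dropped (cf.\ Remark \ref{Rsharp}).

As in \cite{Kat}, we construct a cyclic vector by prescribing its Taylor coefficients. The new step is to find all relations among these coefficients. What remains is a variant of H.~Rosenbrock's theorem on controllability indices (cf.~\cite{Ros}).

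\subsection{}
Let $\sX$ be a pointed smooth connected curve over an algebraically closed field $k$ of characteristic $p$, with function field $K$. Fix $N\geq1$ and put $q:=p^N$. A $\GL_n$-oper of level $N$ on $\sX$ is the global form of a module with an $(N-1)$-cyclic vector. It is \emph{dormant} if its $p^N$-curvature $\psi$ vanishes. Dormant opers of ranks $n$ and $q-n$ are in duality, by \cite{Wak2} for $N=1$ and by \cite[Theorem B]{Wak1} in general. We observe that the same construction applies to every oper, once the equation $\psi=0$ is replaced by an arbitrary spectral equation (cf.~\S\,\ref{SSop}).

\begin{intthm}[cf.\ Theorem \ref{Tdual}]\label{TB}
Let $\chi$ be a spectral polynomial of degree $d$, and let $0<n<dq$. There is a canonical involutive bijection between the isomorphism classes of $\GL_n$-opers of level $N$ on $\sX$ with $\chi(\psi)=0$ and those of $\GL_{dq-n}$-opers of level $N$ with $\chi(-\psi)=0$.
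\end{intthm}

Denote by $\Op^N_n(\sX)$ the set of dormant $\PGL_n$-opers of level $N$ on $\sX$, and by $\sP$ the projective line marked at $0,1,\infty$. Extending work of S.~Mochizuki (cf.~\cite{Moc}), Wakabayashi identified $\Op^N_2(\sP)$ with a set of tamely ramified coverings and deduced that it is finite (cf.~\cite[Theorem C]{Wak1}). This set was made explicit in \cite{Wak4}. At level $1$, finiteness is known in higher rank as well (cf.~\cite{JoPa}, \cite{Wak3}). Our last result treats higher rank and higher level together.

\begin{intthm}[cf.\ Propositions \ref{Psub}, \ref{Pser} and Theorem \ref{Tfin}]\label{TC}
Let $p$ be any prime, and let $0<n<q$.
\begin{itemize}
\item[(i)] $\Op^N_n(\sX)$ is in canonical bijection with the set of admissible $n$-dimensional $K^q$-subspaces of $K$, modulo $K^\times$. If $\sX$ is a projective line with at least one marked point, it is in bijection with the set of equivalence classes of $n$-dimensional tame linear series.
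\item[(ii)] $\Op^N_n(\sP)$ is finite if and only if one of the following holds:
\[
N=1;\qquad \min\{n,q-n\}\leq2;\qquad q=9\ \text{and}\ n\in\{3,6\}.
\]
\end{itemize}
\end{intthm}

For example, let $p=5$ and $\phi=3t^2-2t^3$. The linear series $\langle1,\phi,\phi^2+\mu t^5\rangle$, $\mu\in k$, give infinitely many dormant $\PGL_3$-opers of level $2$ with the same radii. In \cite[Introduction]{Wak4}, generic \'etaleness over the moduli of curves is singled out as the step needed to extend the theory of canonical liftings beyond rank $2$. Assertion (ii) shows that, for $3\leq n<p$ and $N\geq2$, even finiteness fails on $\sP$.

References to \cite{Wak1} follow the version of January 2022.

\section{Fibers of differential modules of higher level}

In this section we find the algebra that acts on the fiber of a differential module, and show that it accounts for all relations among Taylor coefficients. We fix a prime $p$ and an integer $m\geq0$.

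\subsection{Differential rings of higher level}\label{SSring}
Put
\[
\gamma_j:=\lfloor j/p^m\rfloor!,\qquad \cu{i+j}{i}:=\frac{\gamma_{i+j}}{\gamma_i\gamma_j},\qquad \an{i+j}{i}:=\binom{i+j}{i}\cu{i+j}{i}^{-1}.
\]
We say that $i+j$ has a \emph{carry into position $l$} if $(i\bmod p^l)+(j\bmod p^l)\geq p^l$. By Legendre's formula, the $p$-adic valuation of $\cu{i+j}{i}$ counts the carries into positions $>m$, and that of $\an{i+j}{i}$ counts the carries into positions $\leq m$.

In $\mathbb{Q}[\theta]$, put $e_j:=\gamma_j\theta^j/j!$ in the non-logarithmic case and $e_j:=\gamma_j\binom{\theta}{j}$ in the logarithmic case. The $\Z_{(p)}$-span of the $e_j$ is a ring (cf.~\cite{Ber}, \cite[Lemme 2.3.4]{Mon}), and we denote by $H$ its reduction modulo $p$. The product is given, in the two cases respectively, by
\begin{equation}\label{Emult}
e_ie_j=\an{i+j}{i}e_{i+j},\qquad
e_ie_j=\sum_{l=0}^{\min\{i,j\}}\binom{i+j-l}{j}\binom{j}{l}\frac{\gamma_i\gamma_j}{\gamma_{i+j-l}}\,e_{i+j-l}.
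\end{equation}
We give $e_j$ degree $j$ and write $H_{<n}$ for the span of $e_0,\dots,e_{n-1}$. In both cases the coefficient of $e_{i+j}$ in $e_ie_j$ is $\an{i+j}{i}$.

Let $0\leq s\leq m$. By \eqref{Emult} and Lucas' theorem,
\begin{equation}\label{Esplit}
e_ie_j=e_{i+j}\qquad\text{if $i<p^s$ and $p^s\mid j$,}
\end{equation}
and $H_{<p^s}$ is a subalgebra. In the non-logarithmic case, this subalgebra is local and its socle is spanned by $e_{p^s-1}$, because $e_ie_{p^s-1-i}\neq0$. In the logarithmic case, $e_j\mapsto(\alpha\mapsto\binom{\alpha}{j})$ identifies it with the algebra of functions on $\Z/p^s\Z$. In both cases it is self-injective, and it remains so after extension of the base field.

\begin{defi}
An \textbf{$m$-differential ring} (resp., \textbf{$m$-log differential ring}) is a commutative $\Fp$-algebra $R$ with an action $e_j\mapsto\partial_j$ of the non-logarithmic (resp., logarithmic) algebra $H$ satisfying \eqref{Eleib} below for $E=R$ and $\nabla=\partial$. A \textbf{$\cD$-module} is an $R$-module $E$ with an action $e_j\mapsto\nabla_j$ of $H$ such that
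\begin{equation}\label{Eleib}
\nabla_j(av)=\sum_{i=0}^j\cu{j}{i}\partial_i(a)\nabla_{j-i}(v)\qquad(a\in R,\ v\in E).
\end{equation}
\end{defi}

These are the extended $m$-(log) derivations of \cite[\S\,1.2]{Wak1} and the left modules over the ring $\cD=\bigoplus_jRe_j$ defined there. We write $\partial_j$ for $\partial_{\langle j\rangle}$. Induction on $j$ gives $\partial_j(1)=0$ for $j>0$.

\subsection{The orders at a maximal ideal}
Fix a maximal ideal $\fm$ of $R$ with residue field $\kappa$, and denote reduction modulo $\fm$ by a bar. Let $\tau_j:\kappa\otimes_{\Fp}R\to\kappa$ be the $\kappa$-linear map with $\tau_j(1\otimes a)=\overline{\partial_ja}$. The \emph{order} of $f\in\kappa\otimes R$ is the least $j$ with $\tau_j(f)\neq0$. Let $\Gamma$ be the set of finite orders that occur, and put $w:=\sharp\Gamma$. Equivalently, $j\in\Gamma$ if and only if $\tau_j$ is not a linear combination of $\tau_0,\dots,\tau_{j-1}$. This is an analogue of the order sequences of \cite{StVo}.

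\begin{lemma}\label{Lord}
We have $\Gamma=\{j\mid 0\leq j<p^r,\ p^s\mid j\}$, where either $s=r=m$ or $0\leq s\leq m<r\leq\infty$. In particular, $w=p^{r-s}$. Moreover, $\tau_j=0$ whenever $p^s\nmid j$.
\end{lemma}

\begin{proof}
By multiplying two elements of $\kappa\otimes R$, and by applying $\partial_j$ to one, we obtain two rules:
\begin{itemize}
\item[(I)] if $i,j\in\Gamma$ and $i+j$ has no carry into a position $>m$, then $i+j\in\Gamma$;
\item[(II)] if $i+j\in\Gamma$ and $i+j$ has no carry into a position $\leq m$, then $i\in\Gamma$.
\end{itemize}
If $\Gamma=\{0\}$, take $s=r=m$. Otherwise, let $s\leq m$ be maximal with $\Gamma\subseteq p^s\Z$. Rule (II) gives $p^s\in\Gamma$. Let $r>s$ be minimal with $p^r\notin\Gamma$, or $r=\infty$ if there is no such integer. A multiple of $p^s$ below $p^r$ is a sum, without carries, of powers $p^l$ with $s\leq l<r$. So it lies in $\Gamma$ by (I). If $r\leq m$, then (I) applied to $(p-1)p^{r-1}+p^{r-1}$ would give $p^r\in\Gamma$. Hence $r>m$. An element $j\geq p^r$ of $\Gamma$ would also give $p^r\in\Gamma$, by (II) applied to $p^r+(j-p^r)$. This determines $\Gamma$.

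For $0<i<p^s$, the form $\tau_i$ is a multiple of $\tau_0$ and kills $1$, so it is zero. By \eqref{Esplit}, $\tau_{i+j}=\tau_i\circ\partial_j=0$ whenever $p^s\mid j$.
\end{proof}

\subsection{The algebra acting on a fiber}\label{SSfib}
Put $H_\kappa:=\kappa\otimes H$ and $A:=H_{\kappa,<p^s}$. If $w<\infty$, there is a unique relation $\tau_{p^r}=\sum_{j\in\Gamma}c_j\tau_j$, and we put
\[
z:=e_{p^r}-\sum_{j\in\Gamma}c_je_j,\qquad S:=A[z]\subseteq H_\kappa.
\]
If $w=\infty$, we put $S:=A$. Define $\varepsilon_l\in H_\kappa$ for $l\geq0$ by
\[
\varepsilon_l:=e_{lp^s}\quad(l<w),\qquad \varepsilon_{l+w}:=z\varepsilon_l\quad(\text{if }w<\infty).
\]
For $i<p^s$, the product $e_i\varepsilon_l$ has degree exactly $i+lp^s$, since no carry into a position $\leq m$ occurs. Consequently:
\begin{itemize}
\item $S$ is a polynomial ring over $A$ if $w<\infty$;
\item $H_\kappa$ is a free $S$-module with basis $\{e_j\}_{j\in\Gamma}$;
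\item if $n=cp^s+b$ with $0\leq b<p^s$, then
\end{itemize}
\begin{equation}\label{Edec}
H_{\kappa,<n}=A\varepsilon_0\oplus\dots\oplus A\varepsilon_{c-1}\oplus A_{<b}\,\varepsilon_c.
\end{equation}

Let $E$ be a $\cD$-module, and put $\oE:=E/\fm E$. For $v\in E$, define a $\kappa$-linear map
\[
f_v:H_\kappa\to\oE,\qquad e_j\mapsto\overline{\nabla_jv}.
\]

\begin{prop}\label{Plin}
The formula $h\cdot\overline{v}:=f_v(h)$ makes $\oE$ an $S$-module, and every $f_v$ is $S$-linear.
\end{prop}

\begin{proof}
Call $h\in H_\kappa$ \emph{linear} if $f_{av}(h)=\overline{a}f_v(h)$ for all $a$ and $v$. Such an $h$ induces a $\kappa$-linear endomorphism of $\oE$ by the stated formula. Since $f_v(he_j)=f_{\nabla_jv}(h)=h\cdot f_v(e_j)$, we have $f_v(hg)=h\cdot f_v(g)$ for all $g\in H_\kappa$. In particular, the linear elements form a subalgebra that acts on $\oE$. It contains $A$, by \eqref{Eleib} and Lemma \ref{Lord}. It remains to prove that $z$ is linear.

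Write $z=\sum_jz_je_j$. By \eqref{Eleib}, we have $f_{av}(z)-\overline{a}f_v(z)=f_v(h_a)$, where
\[
h_a:=\sum_j\sum_{0<i\leq j}z_j\cu{j}{i}\tau_i(a)\,e_{j-i}.
\]
Only multiples $i,j$ of $p^s$ contribute, so $h_a$ is a combination of the $e_l$ with $l\in\Gamma$. Now take $E=R$. Then $f_v(z)=0$ for all $v$ by the definition of $z$, and hence $f_v(h_a)=0$ for all $v\in R$. The forms $\tau_l$ with $l\in\Gamma$ are independent, so $h_a=0$.
\end{proof}

The next proposition says that there are no further constraints on $f_v$.

\begin{prop}\label{Pdense}
Suppose that $\dim_\kappa\oE<\infty$, and put $\Gamma_n:=\Gamma\cap[0,n)$. Let $\Phi$ be a polynomial function on $\oE^{\,\Gamma_n}$ that takes a nonzero value. Then $\Phi\bigl((f_v(e_j))_{j\in\Gamma_n}\bigr)\neq0$ for some $v\in E$.
\end{prop}

\begin{proof}
Let $G$ be the additive group of all tuples $(f_v(e_j))_{j\in\Gamma_n}$. For $j\in\Gamma_n$, choose $\sum_lc_l\otimes a_l$ of order $j$ on which $\tau_j$ takes the value $1$. By \eqref{Eleib}, the map $\sum_lc_lf_{a_lv}$ kills $e_0,\dots,e_{j-1}$ and sends $e_j$ to $\overline{v}$. Hence $G$ spans $\oE^{\,\Gamma_n}$ over $\kappa$.

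By \eqref{Eleib}, $a\mapsto\sum_j\partial_j(a)T_j$ is a homomorphism into the commutative ring of formal series with $T_iT_j=\cu{i+j}{i}T_{i+j}$. So if $p^h\geq n$, then $\partial_j(a^{p^h})=0$ for $0<j<n$. Therefore $G$ is a vector space over the subfield $\kappa_0$ of $p^h$-th powers in $\kappa$. If $\kappa$ is finite, then $\kappa_0=\kappa$ and $G$ is the whole space. Otherwise $\kappa_0$ is infinite and $G$ contains the $\kappa_0$-span of a $\kappa$-basis, on which no nonzero polynomial vanishes identically.
\end{proof}

\section{Existence of $m$-cyclic vectors}

The previous section reduces the search for a cyclic vector to a problem on $S$-modules of finite dimension. We now solve that problem, prove Theorem \ref{TA}, and make the criterion explicit for fields and curves.

\subsection{Bases generated by one operator}
The first assertion below is a special case of Rosenbrock's theorem (cf.~\cite{Ros}). The second is the refinement needed when $A$ is not reduced.

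\begin{lemma}\label{Lros}
Let $M$ be a $\kappa[z]$-module of finite dimension $d$ that is generated by $w<\infty$ elements. Then there is a sequence $(u_l)_{l\geq0}$ in $M$ with $u_{l+w}=zu_l$ whose first $d$ terms form a basis. If $J\subseteq M$ is a $z$-stable line, we may also arrange that the first $d-1$ terms span a complement of $J$.
\end{lemma}

\begin{proof}
Call $(\ell_0,\dots,\ell_{w-1})\in\Z_{\geq0}^w$ \emph{attainable} if there are $v_i\in M$ such that the $z^av_i$ with $a<\ell_i$ form a basis. A decomposition of $M$ into $w$ cyclic modules, some possibly zero, gives an attainable tuple.

Suppose that $\ell_i>\ell_j$. Let $M'$ be the hyperplane spanned by all the basis vectors except $z^{\ell_i-1}v_i$. Put $v_j':=v_j+\eta z^{\ell_i-\ell_j-1}v_i$ with $\eta\in\{0,1\}$. Replacing $z^av_j$ by $z^av_j'$ for $a<\ell_j$ gives another basis of $M'$. For at least one value of $\eta$, the vector $z^{\ell_j}v'_j=z^{\ell_j}v_j+\eta z^{\ell_i-1}v_i$ lies outside $M'$. So we may replace $(\ell_i,\ell_j)$ by $(\ell_i-1,\ell_j+1)$. After repeating this and reordering, we have $\ell_0\geq\dots\geq\ell_{w-1}\geq\ell_0-1$. Then $u_{i+aw}:=z^av_i$ proves the first assertion.

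Let $g=\sum_{l\leq h}c_lu_l$ span $J$, where $c_h\neq0$ and $h<d$. If $h+w<d$, then $zg$ involves the basis vector $u_{h+w}$, contrary to $zg\in J$. Hence $\delta:=d-1-h<w$. If $\delta=0$, we are done. Otherwise, put $u'_l:=u_l+u_{l+\delta}$ for $l\equiv h\pmod w$, and $u'_l:=u_l$ for the other $l$. Then $u'_{l+w}=zu'_l$. If $l<d$ and $l\equiv h\pmod w$, then $l\leq h$ and $u_l=u'_l-u'_{l+\delta}$. So $u'_0,\dots,u'_{d-1}$ is a basis, and the coefficient of $u'_{d-1}$ in $g$ is $-c_h\neq0$.
\end{proof}

\subsection{The criterion}

\begin{defi}
Let $M$ be an $A$-module of dimension $n=cp^s+b$, where $0\leq b<p^s$. We say that $M$ is \textbf{balanced} if $M\cong A^c\oplus A/I$ for an ideal $I$ with $A=A_{<b}\oplus I$.
\end{defi}

\begin{prop}\label{Palg}
Let $M$ be an $S$-module of dimension $n$. There is an $S$-linear map $H_\kappa\to M$ that is bijective on $H_{\kappa,<n}$ if and only if $M$ is balanced and, in case $w<\infty$, is generated by $w$ elements over $S$.
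\end{prop}

\begin{proof}
An $S$-linear map $f$ amounts to a sequence $u_l=f(\varepsilon_l)$, subject to $u_{l+w}=zu_l$ if $w<\infty$. Consider the condition
\begin{itemize}
\item[$(*)$] $u_0,\dots,u_{c-1}$ is a basis of a free $A$-submodule $F$, and $u_c$ generates the $A$-module $M/F$.
\end{itemize}
Under $(*)$ we have $M\cong F\oplus M/F$, because $A$ is self-injective, and $M/F\cong A/I$, where $I$ is the annihilator of $M/F$. By the Krull--Schmidt theorem, $I$ depends only on the $A$-module $M$. By \eqref{Edec}, $f$ is bijective on $H_{\kappa,<n}$ if and only if $(*)$ holds and $A=A_{<b}\oplus I$, that is, if and only if $(*)$ holds and $M$ is balanced. As $H_\kappa$ has $w$ generators over $S$, this proves necessity.

For sufficiency, we must find a sequence satisfying $(*)$. If $w=\infty$, take the obvious generators of $A^c\oplus A/I$. So let $w<\infty$.

In the logarithmic case, $A$ is a product of copies of $\kappa$. The corresponding summands $M_\alpha$ of $M$ are $\kappa[z]$-modules of dimension $c$ or $c+1$, each with $w$ generators. Apply Lemma \ref{Lros} to each of them and add the resulting sequences. The sum satisfies $(*)$.

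In the non-logarithmic case, let $\mathfrak{n}$ be the maximal ideal of $A$, and put $M_0:=M/\mathfrak{n}M$. Any sequence in $M_0$ with $u_{l+w}=zu_l$ lifts to such a sequence in $M$. If $b=0$, then $M\cong A^c$, and $(*)$ follows from Lemma \ref{Lros} for $M_0$ and Nakayama's lemma. Suppose that $b>0$, so that $0\neq I\neq A$ and $\dim M_0=c+1$. The socle element $\sigma:=e_{p^s-1}$ lies in $I$. Multiplication by $\sigma$ induces a $\kappa[z]$-linear map $M_0\to M$ whose kernel $J$ is a line, namely the image of $A/I$. Apply Lemma \ref{Lros} to $(M_0,J)$ and lift the sequence. Then $\sigma u_0,\dots,\sigma u_{c-1}$ are linearly independent. So the map $A^c\to M$ given by $u_0,\dots,u_{c-1}$ is injective on the socle, and hence injective. By Nakayama's lemma, $u_0,\dots,u_c$ generate $M$. This is $(*)$.
\end{proof}

\begin{thm}[cf.\ Theorem \ref{TA}]\label{Tcyc}
Let $R$ be semilocal, and let $E$ be a $\cD$-module that is free of rank $n>0$ over $R$. Then conditions (a), (b), (c) of Theorem \ref{TA} are equivalent.
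\end{thm}

\begin{proof}
An element $v$ is $m$-cyclic if and only if, for every $\fm$, the map $f_v$ is bijective on $H_{\kappa,<n}$. So (a) implies (b), by Propositions \ref{Plin} and \ref{Palg}. If $E=\cD v$, then each $f_v$ is a surjection from a free $S$-module of rank $w$. So (b) implies (c).

Assume (c), and fix $\fm$. The restriction of an $S$-linear map $f:H_\kappa\to\oE$ to $H_{\kappa,<n}$ depends only on $(f(e_j))_{j\in\Gamma_n}$. Its determinant is a polynomial function of this tuple, and it takes a nonzero value by Proposition \ref{Palg}. By Propositions \ref{Plin} and \ref{Pdense}, there is $v_\fm\in E$ such that $f_{v_\fm}$ is bijective on $H_{\kappa,<n}$. By \eqref{Eleib}, we have $\nabla_j(\fm^nE)\subseteq\fm E$ for $j<n$. Hence any $v$ with $v\equiv v_\fm\pmod{\fm^nE}$ for all $\fm$ is $m$-cyclic. Such a $v$ exists by the Chinese remainder theorem.
\end{proof}

\subsection{Fields and local rings of curves}
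Recall that a $\kappa[z]$-module of finite dimension has $w$ generators if and only if every eigenspace of $z$, over an algebraic closure of $\kappa$, has dimension at most $w$. Eigenspaces are understood in this sense below.

\begin{cor}\label{Cfield}
Let $R$ be a field, with field of constants $C:=\bigcap_{j>0}\ker\partial_j$. Then $w=[R:C]$. Suppose that $m=0$ or $\partial_1\neq0$. Then a nonzero $\cD$-module of finite rank has an $m$-cyclic vector if and only if either $[R:C]=\infty$, or every eigenspace of $z$ has dimension at most $[R:C]$.
\end{cor}

\begin{proof}
The left $R$-span of the $\partial_j$ is a ring of additive endomorphisms of $R$, of dimension $w$, whose commutant is $C$. If $[R:C]$ is finite, so is $w$. If $w$ is finite, then $w=[R:C]$ by the Jacobson--Bourbaki theorem (cf.~\cite[\S\,8.2]{Jac}). The rest is Theorem \ref{Tcyc} with $s=0$.
\end{proof}

The first hypothesis of \cite[Theorem A]{Wak1} says that $\{0,\dots,n-1\}\subseteq\Gamma$. For $n\geq2$ it forces $s=0$ and $n\leq w$, so that theorem is a special case.

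\begin{defi}
A finite multiset in $\Z$ (resp., in $\Z/p^h\Z$) is \textbf{equidistributed} if, for every $l$ (resp., every $l\leq h$), the numbers of its members in any two residue classes modulo $p^l$ differ by at most $1$.
\end{defi}

For at most $p^h$ integers, this property may be tested modulo $p^h$, and it implies that they are distinct modulo $p^h$. The following fact is classical; the determinant is the one used in \cite[\S\,1]{StVo}.

\begin{lemma}\label{Lvan}
Integers $d_0,\dots,d_{b-1}$ are equidistributed if and only if $\det\bigl(\binom{d_i}{j}\bigr)_{0\leq i,j<b}$ is prime to $p$.
\end{lemma}

\begin{proof}
The determinant is $\prod_{i<j}(d_j-d_i)/(j-i)$. Its valuation is the sum, over $l\geq1$, of the number of pairs among the $d_i$ that are congruent modulo $p^l$, minus the same number for $0,\dots,b-1$. Each term is nonnegative by convexity. It vanishes exactly when the sizes of the classes differ by at most $1$.
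\end{proof}

Let $X$ be a smooth curve over an algebraically closed field of characteristic $p$, and let $t$ be a uniformizer at a closed point $x$. The standard non-logarithmic and logarithmic structures on $\cO_{X,x}$ are given by $\partial_j(t^a)=\gamma_j\binom{a}{j}t^{a-j}$ and $\partial_j(t^a)=\gamma_j\binom{a}{j}t^{a}$, respectively.

\begin{cor}\label{Ccurve}
Let $E$ be a $\cD$-module that is free of finite positive rank over $R$.
\begin{itemize}
\item[(i)] Let $R$ be $\cO_{X,x}$ or its fraction field, with the non-logarithmic structure. Then $E$ has an $m$-cyclic vector if and only if every eigenspace of the $p^{m+1}$-curvature $\nabla_{p^{m+1}}$ on $\oE$ has dimension at most $p^{m+1}$.
\item[(ii)] Let $R=\cO_{X,x}$, with the logarithmic structure. Write $\oE=\bigoplus_{\alpha\in\Z/p^m\Z}\oE_\alpha$, where $\nabla_j$ acts on $\oE_\alpha$ by $\binom{\alpha}{j}$ for $j<p^m$. Then $E$ has an $m$-cyclic vector if and only if the weights $\alpha$, counted with multiplicity $\dim\oE_\alpha$, are equidistributed, and all eigenspaces of $\nabla_{p^m}$ on each $\oE_\alpha$ are lines.
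\end{itemize}
\end{cor}

\begin{proof}
In (i) we have $\partial_1t=1$ and $\partial_{p^{m+1}}=0$. So $s=0$, $w=p^{m+1}$, and $z=e_{p^{m+1}}$. In (ii) we have $\Gamma=\{0\}$, so $s=m$, $w=1$, and $z=e_{p^m}$. Here $A/I$ is the algebra of functions on a subset $B$ of $\Z/p^m\Z$. By Lemma \ref{Lvan}, $A=A_{<b}\oplus I$ if and only if $B$ is equidistributed with $b$ elements. Hence $\oE$ is balanced if and only if its weights are equidistributed.
\end{proof}

\begin{rema}\label{Rsharp}
(i) In Corollary \ref{Ccurve}, (ii), take $m=1$ and $E=R\oplus t^pR$. This module is generated over $\cD$ by $(1,t^p)$. Both weights are $0$, so it has no $1$-cyclic vector. Thus the condition of being balanced is needed in (b). The example also shows that, for $m>0$, the condition in \cite[Proposition 3.4.1]{Wak1} that the exponents be distinct must be strengthened to equidistribution.

(ii) Take $m=0$, $R=k[t]$, and $E=R^2$ with $\nabla(f,g)=(f',g'+tg)$. Then $(1,1)$ generates $E$ over $\cD$, since its first two derivatives are $(0,t)$ and $(0,1+t^2)$. But $fg'-f'g+tfg$ is never a unit, so there is no cyclic vector. Thus the theorem fails without semilocality.
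\end{rema}

\section{Duality of $\GL_n$-opers of higher level}

In this section we prove Theorem \ref{TB}, following the construction of \cite[\S\,5]{Wak1}. From now on $m=N-1$ and $q=p^N$. We fix a pointed smooth connected curve $\sX$ over an algebraically closed field $k$ of characteristic $p$, with underlying curve $X$.

\subsection{Opers of level $N$}\label{SSop}
Let $\Omega$ be the sheaf of $1$-forms with logarithmic poles at the marked points. Let $\cD$ be the sheaf of logarithmic differential operators of level $N-1$. Locally $\cD=\bigoplus_j\cO_Xe_j$, with the standard structures above. By \eqref{Eleib}, $e_q$ is central. Its action on a $\cD$-module $\cF$ defines the $p^N$-curvature $\psi:\cF\to\Omega^{\otimes q}\otimes\cF$ (cf.~\cite[\S\,4.1]{Wak1}). Since $\cu{q}{i}\equiv0$ for $0<i<q$, curvature is additive in tensor products, and the dual module has curvature $-{}^t\psi$.

\begin{defi}
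A \textbf{$\GL_n$-oper of level $N$} is a $\cD$-module $\cF$ with a line subbundle $\cL$ such that $\cD_{<n}\otimes\cL\to\cF$ is an isomorphism. It is \textbf{dormant} if $\psi=0$. We denote by $\Op^N_n(\sX)$ the set of dormant opers, up to isomorphism and twisting by dormant line bundles.
\end{defi}

The condition says that local generators of $\cL$ are $(N-1)$-cyclic vectors. For $n\leq p$ it is equivalent to \cite[Definition 4.2.1]{Wak1}, which is phrased in terms of the underlying connection. For $n>p$ one must use the operators of higher order, as the constructions in \cite[\S\,5]{Wak1} do.

A \textbf{spectral polynomial} of degree $d$ is an expression $\chi(T)=T^d+a_1T^{d-1}+\dots+a_d$, where $a_i$ is the $q$-th power of a global section of $\Omega^{\otimes i}$. The characteristic polynomial of $\psi$ is of this form, because $\psi$ commutes with $\cD$. So every oper satisfies an equation $\chi(\psi)=0$.

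\subsection{Construction of the dual oper}

\begin{thm}[cf.\ Theorem \ref{TB}]\label{Tdual}
Let $0<n<h:=dq$. To each $\GL_n$-oper $(\cF,\cL)$ of level $N$ with $\chi(\psi)=0$ one can attach canonically a $\GL_{h-n}$-oper $(\cF^\BB,\cL^\BB)$ of level $N$ with $\chi(-\psi)=0$. The same construction for $\chi^-(T):=(-1)^d\chi(-T)$ is inverse to it. Twisting $\cF$ by a dormant line bundle $\cN$ twists $\cF^\BB$ by $\cN^\vee$. In particular, $\chi=T$ gives $\Op^N_n(\sX)\cong\Op^N_{q-n}(\sX)$.
\end{thm}

\begin{proof}
Locally, $\chi(e_q)$ is a central operator of order $h$ with invertible leading coefficient, well defined up to a unit. Put $\cP=\cP(\cL,\chi):=(\cD/\chi(e_q)\cD)\otimes\cL$. If $v$ is a local generator of $\cL$, then $e_0v,\dots,e_{h-1}v$ is a basis of $\cP$. Put $\cP_i:=\cD_{<i}\cL\subseteq\cP$ and $\cL^\BB:=\cP_{h-1}^\perp\subseteq\cP^\vee$. We claim that
\begin{equation}\label{Eperp}
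\cD_{<i}\cL^\BB=\cP_{h-i}^\perp\qquad(0\leq i\leq h).
\end{equation}

Let $\xi$ be the generator of $\cL^\BB$ with $\xi(e_{h-1}v)=1$. The action on the dual is given by
\[
(\nabla_i\xi)(y)=\sum_l\cu{i}{l}\partial_l\bigl(\xi(e^*_{i-l}y)\bigr),
\]
where $*$ is the involution $\theta\mapsto-\theta$ of $H$. We have $e_i^*\equiv(-1)^ie_i$ modulo $H_{<i}$. So $(\nabla_i\xi)(e_jv)$ is zero for $i+j<h-1$, and equals $(-1)^i\an{h-1}{i}$ for $i+j=h-1$. The last $N$ digits of $h-1$ in base $p$ are all $p-1$, so no carry into a position $\leq m$ occurs, and this constant is nonzero. This proves \eqref{Eperp}. The curvature of $\cP^\vee$ is killed by $\chi^-$, so \eqref{Eperp} also identifies $\cP^\vee$ with $\cP(\cL^\BB,\chi^-)$.

As $\chi(\psi)=0$ on $\cF$, the inclusion of $\cL$ extends to a $\cD$-linear surjection $\cP\to\cF$. Its kernel $\cG$ satisfies $\cP=\cP_n\oplus\cG$. Put $\cF^\BB:=\cG^\vee$. The restriction map $\cP_n^\perp\to\cG^\vee$ is an isomorphism, so $(\cF^\BB,\cL^\BB)$ is an oper of rank $h-n$ by \eqref{Eperp}.

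The kernel of $\cP^\vee\to\cF^\BB$ is $\cF^\vee$, and $(\cD_{<h-1}\cL^\BB)^\perp=\cL$. Hence a second application returns $(\cF,\cL)$. Finally, $\cP(\cN\otimes\cL,\chi)\cong\cN\otimes\cP$ for dormant $\cN$, which gives the assertion on twists.
\end{proof}

\section{Tame linear series and dormant $\PGL_n$-opers}

We describe a dormant oper by its space of solutions, and prove Theorem \ref{TC}, (i). For $n=2$ and no marked points, the description amounts to Y.~Hoshi's pseudo-coordinates (cf.~\cite{Hos}). It is also close to the description by Quot schemes in \cite{JoPa}. We put $K:=k(X)$, denote by $C:=K^q$ the subfield of $q$-th powers, and assume that $0<n<q$.

\subsection{Admissible subspaces}
Let $W\subseteq K$ be a $C$-subspace of dimension $n$. For a closed point $x$, put
\[
\Lambda_x(W):=\{\val_x(f)\bmod q\mid 0\neq f\in W\}\subseteq\Z/q\Z.
\]
This set has exactly $n$ elements. Indeed, elements whose valuations are distinct modulo $q$ are independent over $C$. Conversely, $W\cap\cO_{X,x}$ is a direct summand of rank $n$ of $\cO_{X,x}$ over $C\cap\cO_{X,x}$, so its image in $\cO_{X,x}/\fm_x^q$ has dimension $n$.

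We call $W$ \textbf{admissible} if $\Lambda_x(W)$ consists of $n$ consecutive residues at every unmarked point, and is equidistributed at every marked point.

\begin{prop}\label{Psub}
There is a canonical bijection between $\Op^N_n(\sX)$ and the set of admissible subspaces of dimension $n$, modulo multiplication by $K^\times$.
\end{prop}

\begin{proof}
Let $(\cF,\cL)$ be a dormant oper, and let $v$ be a nonzero rational section of $\cL$. By Cartier descent (cf.~\cite[Corollary 2.1.6]{Wak1}), the generic fiber $\cF_K$ is isomorphic to the trivial $\cD$-module $K^n$. Since $v$ generates it, the images of $v$ under the $\cD$-linear maps $\cF_K\to K$ form a $C$-subspace $W$ of dimension $n$. Moreover, $(\cF_K,v)\cong(F_W,\iota)$, where $F_W:=\mathrm{Hom}_C(W,K)$ and $\iota$ is the inclusion. Changing $v$, or twisting by a dormant line bundle, multiplies $W$ by an element of $K^\times$.

Now fix $W$. Let $\pi$ be a uniformizer at $x$, and let $a\in\Z$. Choose a basis $f_1,\dots,f_n$ of $\pi^{-a}W$ with valuations $0\leq d_1<\dots<d_n<q$. It identifies $F_W$ with $K^n$, and $\pi^{-a}\iota$ with $f:=(f_1,\dots,f_n)$. Note that $\gamma_j$ is prime to $p$ for $j<q$.

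If $x$ is unmarked, the matrix $(\partial_{d_l}f_i)$ is triangular and invertible modulo $\pi$, so $\cD_xf=\cO_{X,x}^n$. The vector $f$ is $(N-1)$-cyclic in this module if and only if $\{d_i\}=\{0,\dots,n-1\}$, that is, $\Lambda_x(W)=\{a,\dots,a+n-1\}$.

If $x$ is marked, then $\partial_jf_i\equiv\gamma_j\binom{d_i}{j}f_i$ modulo $\pi f_i$. In the same way, we obtain $\cD_xf=\bigoplus_if_i\cO_{X,x}$. By Lemma \ref{Lvan}, $f$ is $(N-1)$-cyclic in this module if and only if $\Lambda_x(W)$ is equidistributed. This condition does not depend on $a$.

An oper with generic fiber $(F_W,K\iota)$ has the form $\cL=\cO_X(\Delta)\iota$, $\cF=\cD\cL$. By the above, a divisor $\Delta=\sum a_xx$ gives an oper exactly when these local conditions hold with $a=a_x$. So admissibility is necessary.

Conversely, let $W$ be admissible. The condition at one unmarked point shows that $\iota$ is $(N-1)$-cyclic over $K$. So the Wronskian $\det(\partial_jg_i)_{j<n}$ of a basis $(g_i)$ of $W$ is nonzero. At almost all $x$, the $g_i$ are regular and the Wronskian is a unit, so $a_x=0$ will do. Hence a suitable $\Delta$ exists. As $0<n<q$, two choices differ by a divisor $\Delta'$ whose coefficients at unmarked points are divisible by $q$. Then $\cO_X(\Delta')\subseteq K$ is a dormant line bundle, and the two opers differ by twisting with it.
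\end{proof}

\subsection{The projective line}
Let $X=\PP^1$ with coordinate $t$, and suppose that $\infty$ is marked. For a $k$-subspace $V\subseteq K$ of dimension $n$, the set $\val_x(V)$ of valuations of its nonzero elements consists of $n$ integers.

\begin{defi}
We call $V$ a \textbf{tame linear series} if these integers are consecutive at every unmarked point and equidistributed at every marked point. Two such series $V,V'$ are \textbf{equivalent} if $CV'=f\cdot CV$ for some $f\in K^\times$.
\end{defi}

Equivalence means that the associated maps $\PP^1\to\PP^{n-1}$, regarded as points of $\PP^{n-1}(K)$, differ by an element of $\PGL_n(C)$. The series $\langle f,g\rangle$ is tame if and only if $f/g$ is a tamely ramified covering that is \'etale outside the marked points.

\begin{prop}\label{Pser}
The assignment $V\mapsto CV$ induces a bijection from the set of equivalence classes of tame linear series of dimension $n$ onto $\Op^N_n(\sX)$. Each class contains a series $V\subseteq k[t]$ such that $\val_x(V)\subseteq[0,q)$ for all $x\neq\infty$, and $\val_x(V)=\{0,\dots,n-1\}$ for unmarked $x$.
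\end{prop}

\begin{proof}
If $V$ is tame, the elements of $\val_x(V)$ are distinct modulo $q$. So $CV$ is admissible of dimension $n$, and the map is injective by Proposition \ref{Psub}.

Let $W$ be admissible. After multiplying by a rational function, we may assume that $\Lambda_x(W)=\{0,\dots,n-1\}$ for all unmarked $x$. The degrees of the nonzero elements of $W\cap k[t]$ fall into $n$ classes modulo $q$. Choose an element of least degree in each class. These elements form a $k[t^q]$-basis of $W\cap k[t]$; let $V$ be their $k$-span. A nonzero $f\in V$ is not divisible by $(t-x)^q$, since the quotient would lie in $W\cap k[t]$ and have coordinates outside $k[t^q]$. So for $x\neq\infty$, $\val_x(V)$ is the set of least nonnegative representatives of $\Lambda_x(W)$. Also, $\val_\infty(V)$ represents $\Lambda_\infty(W)$. Hence $V$ is tame, and $CV=W$.
\end{proof}

We call a series with the properties in the second assertion \emph{normalized}.

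\section{Dormant $\PGL_n$-opers on a $3$-pointed projective line}

In this section we take $\sX=\sP$ and prove Theorem \ref{TC}, (ii). We first treat the finite cases, and then exhibit a one-parameter family in each remaining case.

\subsection{The finite cases}
Of the cases below, $n=2$ is essentially \cite[Theorem C]{Wak1} (see also \cite[Theorem 4.2]{Oss}), and $N=1$ is known from \cite{JoPa}, \cite{Wak3}. We include short proofs valid for every $p$.

\begin{prop}\label{Pfin}
Let $0<n<q$. The set $\Op^N_n(\sP)$ is finite if $n\leq2$, if $N=1$, or if $(q,n)=(9,3)$.
\end{prop}

\begin{proof}
Let $V$ be a normalized tame series, and put $W:=CV$. The case $n=1$ is clear.

Suppose that $V=\langle f,g\rangle$. Let $\phi:=f/g$ have degree $d$ and ramification indices $\lambda_0,\lambda_1,\lambda_\infty$. The Riemann--Hurwitz formula gives $\lambda_0+\lambda_1+\lambda_\infty=2d+1$. As each index is at most $d$, the sum of any two exceeds $d$. Hence $\lambda_\infty<\lambda_0+\lambda_1<2q$, and the three points have distinct images. So we may assume that $\phi$ fixes $0,1,\infty$. If two distinct such maps had the same indices, their graphs in $\PP^1\times\PP^1$ would meet with total multiplicity at least $2d+1$. But their intersection number is $2d$. So there are only finitely many classes.

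In the remaining cases we use the monic differential operator $L$ of order $n$ that kills $W$. It determines $(F_W,\iota)$, and hence $W$. Since $V$ is normalized, we may take $\Delta=0$ in the proof of Proposition \ref{Psub}. Therefore, in a local basis of $\cD$ at any point, $L$ is proportional to a monic operator with regular coefficients.

Suppose that $N=1$. Put $\delta:=t(1-t)\,d/dt$, so that $\delta^p-\delta$ kills $K$. Up to a factor,
\[
L=\delta^n+a_1\delta^{n-1}+\dots+a_n,\qquad a_i\in k[t],\quad\deg a_i\leq i.
\]
The remainder $\sum_{j<n}r_j\delta^j$ of $\delta^p-\delta$ on right division by $L$ kills $\iota$, so it is zero. Regard the coefficients of $a_i$ as unknowns of weight $i$. The coefficients of $r_j$ are polynomials of weight at most $p-j$ in these unknowns. Their parts of weight $p-j$ are the corresponding coefficients in the remainder of $T^p$ on division by the commutative polynomial $T^n+\sum_ia_iT^{n-i}$. These parts all vanish only if that polynomial divides $T^p$, that is, only if all $a_i$ are zero. So they generate an ideal of finite codimension. Hence so do the equations $r_j=0$, which therefore have finitely many solutions.

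Finally, suppose that $(q,n)=(9,3)$. In terms of the non-logarithmic operators attached to $t$,
\[
L=\partial_3+\sum_{i=1}^3\frac{a_i}{t^i(1-t)^i}\,\partial_{3-i},\qquad a_i\in k[t],\quad\deg a_i\leq i.
\]
We may fix the three sets $\Lambda_x(W)$, $x=0,1,\infty$. For $d\in\Lambda_0(W)$, we have $\binom d3+\sum_ia_i(0)\binom{d}{3-i}=0$. By Lemma \ref{Lvan}, these equations determine the $a_i(0)$. Likewise, the other two points determine $a_i(1)$ and the coefficient of $t^i$ in $a_i$. Hence $L=L_0+\mu u$, where $L_0$ is fixed, $u:=t^{-2}(1-t)^{-2}$, and $\mu\in k$.

The Wronskian of $W$ is nonzero, and $\partial_1,\partial_2$ are linear over the subfield $K^3$ of cubes. So $W$ spans $K$ over $K^3$. For $g\in K^3$ and $f\in W$, we have $L(gf)=\partial_3(g)f$ and $\partial_3(g)\in K^3$. As $\partial_3^3=0$ on $K$, it follows that $L^3=0$ on $K$. But $(L_0+\mu u)^3(1)$ is a polynomial in $\mu$ with leading term $u^3\mu^3$. So at most three values of $\mu$ occur.
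\end{proof}

\subsection{Infinite families}
B.~Osserman obtained families of tame coverings with fixed ramification by adding $p$-th powers (cf.~\cite{Oss}). For coverings this needs more than three ramification points. In higher rank, three points suffice.

\begin{prop}\label{Pinf}
If $N\geq2$, $3\leq n\leq q/2$, and $(q,n)\neq(9,3)$, then $\Op^N_n(\sP)$ is infinite.
\end{prop}

\begin{proof}
An equidistributed subset of $\Z/q\Z$ with $n$ elements is not stable under any nonzero translation. Otherwise each class modulo $q/p$ would contain $0$ or $p$ of its elements, and both values would occur. So if $W$ and $fW$ are admissible and have the same sets $\Lambda_x$, then all valuations of $f$ are divisible by $q$, and $f\in C$. It therefore suffices to find tame series $V_\mu$, $\mu\in k$, such that the sets $\val_x(V_\mu)$ do not depend on $\mu$ and infinitely many of the spaces $CV_\mu$ are distinct.

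\smallskip
\emph{Case 1: $p\geq5$, or $p=3$ and $N\geq3$.}
Put $P:=p$ if $p\geq5$, and $P:=9$ if $p=3$. Then $5\leq P<q$. Put $\lambda:=(P-1)/2$. There is a polynomial $\phi$ of degree $P-2$ with $\phi'=t^{\lambda-1}(1-t)^{\lambda-1}$ and ramification index $\lambda$ at $0$ and at $1$. For $p\geq5$, integrate term by term. For $p=3$, take $\phi=t^4+2t^6-t^7$, which is $2-(t-1)^4+\cdots$ at $1$.

Let $V:=\langle1,\phi,\dots,\phi^{n-1}\rangle$. Each $\val_x(V)$ is an arithmetic progression whose difference is the ramification index of $\phi$ at $x$. This index is prime to $p$, and is $1$ at unmarked points. So $V$ is tame. The operator $\Theta:=(d/d\phi)^2$ is $K^p$-linear, preserves $V$, and satisfies $\Theta^p=0$. Hence the truncated exponentials
\[
g_\mu:=\exp(\mu t^P\Theta)=\sum_{i<p}\frac{(\mu t^P\Theta)^i}{i!}
\]
form a one-parameter group of $K^p$-linear automorphisms of $K$. Put $V_\mu:=g_\mu V$.

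At a point $x\neq\infty$, the derivation $d/d\phi$ lowers valuations by at most $\lambda$. So $(t-x)^P\Theta$ raises them by at least $P-2\lambda=1$. In the factorization
\[
g_\mu=\exp\bigl(\mu(t-x)^P\Theta\bigr)\exp\bigl(\mu x^P\Theta\bigr),
\]
the right factor preserves $V$ and the left factor preserves $\val_x$. At $\infty$, the derivation $d/d\phi$ raises valuations by at least $P-2$, so $t^P\Theta$ raises them by at least $P-4>0$. Thus $\val_x(V_\mu)=\val_x(V)$ for every $x$.

Put $W:=CV$, and suppose that there are only finitely many spaces $g_\mu W$. Then $g_\mu W=W$ for infinitely many $\mu$. Taking the coefficient of $\mu$, we get $t^P\Theta W\subseteq W$. Write the elements of $K$ as polynomials in $\phi$ of degree $<q$ over $C$. Then $W$ consists of those of degree $<n$. Since $t^P\in C(\phi^P)\setminus C$, its degree $d$ is at least $P\geq5$. Since $\Theta\phi^2=2$, we have $t^P\in W$, so $d<n$.

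Now $\Theta\phi^{j+2}=(j+2)(j+1)\phi^j$. The coefficient is nonzero for $j=0$, and for at least one of any three consecutive $j$. So $\phi^j\in\Theta W$ for some $j\geq0$ with $n-5\leq j\leq n-3$. Then $n\leq d+j<2n\leq q$, so $t^P\phi^j\notin W$. This is a contradiction.

\smallskip
In the other cases we use two observations on a subspace $V\subseteq k[t]$ of dimension $n$. First, if all degrees are less than $q$, then $CV$ determines $V$, because $1,t,\dots,t^{q-1}$ are independent over $C$. Second, suppose that $\val_x(V)$ is equidistributed for $x=0,1,\infty$. By Lemma \ref{Lvan}, the Wronskian of $V$ has order $\sum_{d\in\val_x(V)}d-\binom n2$ at $x=0,1$, and degree $-\sum_{d\in\val_\infty(V)}d-\binom n2$. If the two orders add up to the degree, it has no other zero. Then $\val_x(V)=\{0,\dots,n-1\}$ at all unmarked points, and $V$ is tame.

\smallskip
\emph{Case 2: $q=9$ and $n=4$.} Put
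\[
V_\mu:=\langle1,\ t^3,\ t-t^4,\ t^5+\mu t^6-t^8\rangle.
\]
The valuations are $\{0,1,3,5\}$ at $0$ and $\{0,3,4,5\}$ at $1$, and the degrees are $\{0,3,4,8\}$. These sets are equidistributed. The Wronskian has orders $3$ and $6$ and degree $9$, so $V_\mu$ is tame. Since $t^6\notin V_\mu$, the $V_\mu$ are distinct, and so are their $C$-spans.

\smallskip
\emph{Case 3: $p=2$.} Here $q\geq8$. Put $U_0:=0$, $U_1:=\langle1\rangle$, and
\[
U_3:=\langle1,\ t^2,\ t^3+\mu t^4+t^5\rangle,\qquad U_4:=U_3+\langle t^5+(1+\mu)t^6+t^7\rangle.
\]
Put $y:=t+1$. Modulo $\langle1,y^2\rangle$, the last two generators are
\[
y^3+(1+\mu)y^4+y^5,\qquad y^3+(1+\mu)y^4+\mu y^6+y^7.
\]
So $U_3$ has valuations $\{0,2,3\}$ at $0$ and at $1$, and degrees $\{0,2,5\}$. For $U_4$ these sets are $\{0,2,3,5\}$ and $\{0,2,5,7\}$. By the second observation, both series are tame.

Suppose that $n=4a+b$ with $b\in\{0,1,3\}$. Put
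\[
V_{n,\mu}:=\sum_{i<a}t^{4i}U_4+t^{4a}U_b.
\]
As $U_b\subseteq U_4$, we may replace each $t^{4i}$ by $(t-x)^{4i}$ without changing the sum. So for $x\neq\infty$, $\val_x(V_{n,\mu})$ is the disjoint union of the sets $\val_x(U_4)+4i$, $i<a$, and $\val_x(U_b)+4a$. The same holds at $\infty$ with negative shifts. At an unmarked point this union is $\{0,\dots,n-1\}$. At a marked point it is equidistributed modulo $4$. In each class modulo $4$, it is a progression of difference $4$ and length $a$ or $a+1$. So each class modulo $2^l$, $l\geq2$, contains $\lfloor a/2^{l-2}\rfloor$ or $\lfloor a/2^{l-2}\rfloor+1$ of its elements. Hence $V_{n,\mu}$ is tame.

The degrees are at most $n+3<q$, and at most $n+2$ for odd $n$. If two values of $\mu$ gave the same space, it would contain $t^{4a+2}$ (for $b\leq1$) or $t^{4a+4}$ (for $b=3$). These degrees do not occur. So the spaces $CV_{n,\mu}$ are distinct.

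It remains to treat $n=2n'$ with $n'\geq3$ odd, in which case $q\geq16$. Put
\[
V_{n,\mu}:=\{f(t^2)+t\,g(t^2)\mid f,g\in V_{n',\mu}\}.
\]
Its valuations at $x\neq\infty$ are the integers $2d$ and $2d+1$ with $d\in\val_{x^2}(V_{n',\mu})$. At $\infty$, they are $2d$ and $2d-1$ with $d\in\val_\infty(V_{n',\mu})$. So it is tame. These spaces are distinct, and their degrees are at most $n+5<q$. Hence their $C$-spans are distinct.
\end{proof}

\begin{thm}[cf.\ Theorem \ref{TC}]\label{Tfin}
Let $0<n<q$. Then $\Op^N_n(\sP)$ is finite if and only if $N=1$, or $\min\{n,q-n\}\leq2$, or $q=9$ and $n\in\{3,6\}$.
\end{thm}

\begin{proof}
By Theorem \ref{Tdual}, we may assume that $n\leq q/2$. The assertion then follows from Propositions \ref{Pfin} and \ref{Pinf}.
\end{proof}

\begin{thebibliography}{Wak4}

\bibitem[Ber]{Ber} P.~Berthelot, $\mathcal{D}$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{29} (1996), 185--272.

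\bibitem[ChKo]{ChKo} R.~C.~Churchill and J.~J.~Kovacic, Cyclic vectors, in \emph{Differential Algebra and Related Topics}, World Scientific, 2002, 191--218.

\bibitem[Del]{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, 1970.

\bibitem[Hos]{Hos} Y.~Hoshi, Frobenius-projective structures on curves in positive characteristic, \emph{Publ. Res. Inst. Math. Sci.} \textbf{56} (2020), 401--430.

\bibitem[Jac]{Jac} N.~Jacobson, \emph{Basic Algebra II}, 2nd ed., Freeman, 1989.

\bibitem[JoPa]{JoPa} K.~Joshi and C.~Pauly, Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves, \emph{Adv. Math.} \textbf{274} (2015), 39--75.

\bibitem[Kat]{Kat} N.~M.~Katz, A simple algorithm for cyclic vectors, \emph{Amer. J. Math.} \textbf{109} (1987), 65--70.

\bibitem[Moc]{Moc} S.~Mochizuki, \emph{Foundations of $p$-adic Teichm\"uller Theory}, AMS/IP Stud. Adv. Math. \textbf{11}, 1999.

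\bibitem[Mon]{Mon} C.~Montagnon, \emph{G\'en\'eralisation de la th\'eorie arithm\'etique des $\mathcal{D}$-modules \`a la g\'eom\'etrie logarithmique}, thesis, Universit\'e de Rennes I, 2002.

\bibitem[Oss]{Oss} B.~Osserman, Rational functions with given ramification in characteristic $p$, \emph{Compos. Math.} \textbf{142} (2006), 433--450; arXiv:math/0407445.

\bibitem[Pul]{Pul} A.~Pulita, Small connections are cyclic, arXiv:1407.3761.

\bibitem[Ros]{Ros} H.~H.~Rosenbrock, \emph{State-Space and Multivariable Theory}, Nelson, 1970.

\bibitem[StVo]{StVo} K.-O.~St\"ohr and J.~F.~Voloch, Weierstrass points and curves over finite fields, \emph{Proc. London Math. Soc.} \textbf{52} (1986), 1--19.

\bibitem[Wak1]{Wak1} Y.~Wakabayashi, Differential modules and dormant opers of higher level, \emph{J. Math. Soc. Japan} \textbf{78} (2026), 663--714; arXiv:2201.11266.

\bibitem[Wak2]{Wak2} Y.~Wakabayashi, Duality for dormant opers, \emph{J. Math. Sci. Univ. Tokyo} \textbf{24} (2017), 271--320.

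\bibitem[Wak3]{Wak3} Y.~Wakabayashi, \emph{A theory of dormant opers on pointed stable curves}, Ast\'erisque \textbf{432} (2022).

\bibitem[Wak4]{Wak4} Y.~Wakabayashi, Arithmetic liftings and $2$d TQFT for dormant opers of higher level, arXiv:2209.08528.

\end{thebibliography}

\end{document}
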